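\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{Theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\title{On Serrin's problem for the spectral fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Serrin's symmetry theorem for every power $A^s$, $0<s<1$, of the Dirichlet Laplacian $A$, and more generally for every unbounded complete Bernstein function of $A$. The nonlinearity is an arbitrary locally Lipschitz function, and the normal derivative of the solution is allowed to be infinite. In the second part we compute the shape derivative of the energy associated with $A^s$ and show that balls are its only critical domains under a volume constraint.
\end{abstract}
\maketitle

\section{Introduction}

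Let $\Omega\subset\R^n$, $n\geq2$, be a bounded connected open set, and let $A=-\Delta$ be its Dirichlet Laplacian, with eigenvalues $\xi_k$ and orthonormal eigenfunctions $\varphi_k$. We are concerned with the problem
\begin{equation}\label{eq}
\begin{cases}
\Psi(A)u=f(u),\quad u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\qquad \Psi(A)u=\sum_k\Psi(\xi_k)\langle u,\varphi_k\rangle\varphi_k.
\end{equation}
The main example is $\Psi(\xi)=\xi^s$ with $0<s<1$. The operator $A^s$ is called the spectral fractional Laplacian, and its basic theory can be found in \cite{CT,CS,SV}.

For $\Psi(\xi)=\xi$, Serrin \cite{S} proved that a solution with constant normal derivative can exist only in a ball. This theorem has been extended to many operators, most recently to nonsmooth fully nonlinear ones \cite{Si}, and also to parabolic equations \cite{AG,CP}. Its nonlocal theory has been developed for the \emph{restricted} fractional Laplacian, which is the operator $(-\Delta)^s$ of the whole space acting on functions that vanish outside $\Omega$. After a first result of Dalibard and G\'erard-Varet \cite{DG}, the analogue of Serrin's theorem was obtained by Fall and Jarohs \cite{FJ}. Biswas and Jarohs \cite{BJ} treated a class of Bernstein functions of the Laplacian of $\R^n$. Further variants appear in \cite{Ak,Ba,SoV}.

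Less is known for the spectral operator. When the domain is assumed to be symmetric, the symmetry of positive solutions was studied by Cabr\'e and Tan \cite{CT} and by Capella, D\'avila, Dupaigne and Sire \cite{CDDS}. To our knowledge the overdetermined problem, in which the domain is unknown, has not been solved for any $s\in(0,1)$. There are two obstacles. The kernel of $A^s$ depends on $\Omega$, so it lacks the reflection invariance used in \cite{FJ}. In addition, Serrin's argument requires two derivatives of $u$ at the boundary, and here there may be none. Indeed, if $d$ is the distance to the boundary, then $A^{-s}1$ is comparable to $d^{2s}$ when $s<\frac12$, see \cite{CS}.

We shall solve this problem in the whole range of $s$. Let $N$ be the inner unit normal. Since $\partial_Nu$ may be infinite, we express its constancy by the condition
\begin{equation}\label{N}
\lim_{t\to0^+}\frac{u\big(y+tN(y)\big)-u\big(x+tN(x)\big)}{t}=0,\quad\forall\,x,y\in\partial\Omega.
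\end{equation}
If the normal derivative exists and is finite, \eqref{N} says exactly that it is constant. Our first result is the following.

\begin{Theo}\label{thm1}
Let $\Omega$ be a bounded domain of class $C^3$, let $\Psi$ be an unbounded complete Bernstein function, and let $f$ be locally Lipschitz on $[0,\infty)$. If \eqref{eq} has a bounded solution satisfying \eqref{N}, then $\Omega$ is a ball and $u$ is radial and strictly decreasing.
\end{Theo}

We first rewrite \eqref{eq} as an integral equation $u=Kg(u)$, where $g$ is increasing and $K$ is a positive superposition of resolvents of $A$. We then apply the moving plane method in integral form, as in \cite{CLO,Fr}, together with the small measure argument of \cite{BN}. In place of reflection invariance we use an inequality between $\Psi(A)$ and the same function of the Dirichlet Laplacian of the cap. The delicate case occurs when the plane stops orthogonally to the boundary. To handle it we commute the resolvents with vector fields tangent to $\partial\Omega$, a classical device in elliptic regularity. This shows that the tangential derivatives of $u$, divided by $d$, are continuous up to the boundary, however singular $u$ is in the normal direction. Serrin's barrier then completes the proof.

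For the Laplacian, the constancy of $\partial_Nu$ also characterizes the critical domains of the energy. For $A^s$ the variational problem leads to another boundary condition, and this is the subject of our second result. Set
$$
\mathcal J(\Omega,u)=\frac12\|A^{s/2}u\|_{L^2(\Omega)}^2-\int_\Omega F(u)\,dx,\qquad F(r)=\int_0^rf.
$$
Given $V\in C_c^\infty(\R^n;\R^n)$, write $\Omega_\varepsilon=(\mathrm{Id}+\varepsilon V)(\Omega)$ and $u_\varepsilon=u\circ(\mathrm{Id}+\varepsilon V)^{-1}$.

\begin{Theo}\label{thm2}
Let $\Omega$ and $f$ be as in Theorem \ref{thm1}, and let $u$ be a bounded solution of \eqref{eq} with $\Psi(\xi)=\xi^s$, $0<s<1$. Assume that
$$
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\mathcal J(\Omega_\varepsilon,u_\varepsilon)=0\quad\text{whenever}\quad\int_{\partial\Omega}V\cdot N=0.
$$
Then $\Omega$ is a ball and $u$ is radial and strictly decreasing.
\end{Theo}

The proof rests on a Hadamard formula, given in Proposition \ref{hadamard}. For the restricted fractional Laplacian the corresponding formula is due to Djitte, Fall and Weth \cite{DFW}.

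\begin{remark}
Theorem \ref{thm1} also applies to $A+A^s$, $\sqrt{A+1}-1$ and $\log(1+A)$. No sign is imposed on $f$ or on $f(0)$.
\end{remark}

\begin{remark}
Balls are the only $C^3$ domains which are critical, at fixed volume, for the torsional rigidity $\mathcal T(\Omega)=\int_\Omega A^{-s}1$. Indeed, for $f=1$ and $u=A^{-s}1$ we have $-\frac12\mathcal T(\Omega_\varepsilon)\le\mathcal J(\Omega_\varepsilon,u_\varepsilon)$, with equality at $\varepsilon=0$, so Theorem \ref{thm2} applies.
\end{remark}

\begin{remark}
The $C^3$ regularity is needed in Lemma \ref{comm}. We do not know whether $C^2$ is sufficient.
\end{remark}

Section 2 collects the facts we need on $\Psi(A)$ and on the resolvents of $A$. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4.

\section{Model}

A complete Bernstein function is a function of the form
\begin{equation}\label{cbf}
\Psi(\xi)=a+b\xi+\int_{(0,\infty)}\frac{\xi}{\xi+\mu}\,\sigma(d\mu),\qquad\xi>0,
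\end{equation}
where $a,b\geq0$ and $\sigma$ is a positive measure with $\int(1+\mu)^{-1}\sigma(d\mu)<\infty$. The power $\xi^s$ corresponds to $a=b=0$ and $\sigma(d\mu)=c_s\mu^{s-1}d\mu$, with $c_s=\sin(\pi s)/\pi$. The reciprocal of a nonzero complete Bernstein function is a Stieltjes function \cite[Theorem 7.3]{SSV}. Since $\Psi$ is unbounded, this means that for each $L>0$ there is a nonzero positive measure $\rho$ on $[0,\infty)$ such that
\begin{equation}\label{stieltjes}
\frac1{\Psi(\xi)+L}=\int\frac{\rho(d\mu)}{\xi+\mu},\qquad\int\frac{\rho(d\mu)}{1+\mu}<\infty.
\end{equation}

By a bounded solution of \eqref{eq} we mean a function $u\in L^\infty(\Omega)$ which belongs to the domain of $\Psi(A)$ and satisfies the equation in $L^2(\Omega)$. We shall see that it is continuous on $\overline\Omega$, and its positivity is understood at every point of $\Omega$.

For an open set $D\subset\Omega$ and $\mu\geq0$, let $A_D$ be the Dirichlet Laplacian of $D$ and $R^D_\mu=(A_D+\mu)^{-1}$. We omit $D$ when $D=\Omega$, and functions are restricted or extended by zero as needed. By the maximum principle,
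\begin{equation}\label{mono}
0\le R^D_\mu h\le R^{D'}_{\mu'}h\quad\text{if}\quad h\geq0,\quad D\subset D',\quad\mu\geq\mu'.
\end{equation}
In what follows the constants $C$ do not depend on $\mu$. If $h\in L^\infty(\Omega)$, then $R_\mu h\in W^{2,p}(\Omega)$ for every $p<\infty$ and
\begin{equation}\label{res}
(1+\mu)\|R_\mu h\|_\infty+(1+\mu)^{\frac12}\|\nabla R_\mu h\|_\infty+\|\Delta R_\mu h\|_\infty\le C\|h\|_\infty.
\end{equation}
The first and third terms are controlled by the maximum principle and the equation. The second is then controlled by the local $W^{2,p}$ estimates \cite[Theorems 9.11 and 9.13]{GT}, used with $p>n$ at the scale $(1+\mu)^{-1/2}$.

From now on $d\in C^3(\overline\Omega)$ is a function which is positive in $\Omega$ and equals the distance to $\partial\Omega$ in a collar of the boundary. We put $N=\nabla d$, so that $|N|=1$ and $\partial_NN=0$ in the collar. The first eigenfunction $\varphi=\varphi_1>0$ is comparable to $d$. Since $R_\mu$ has a positive kernel, H\"older's inequality gives $R_\mu\varphi^\beta\le(R_\mu\varphi)^\beta(R_\mu1)^{1-\beta}$ for $0\le\beta\le1$. Now $R_\mu\varphi=\varphi/(\xi_1+\mu)$, while \eqref{res} bounds $R_\mu1$ both by $C(1+\mu)^{-1}$ and by $C(1+\mu)^{-1/2}\varphi$. Hence
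\begin{equation}\label{weight}
R_\mu\varphi^\beta\le C(1+\mu)^{-1}\varphi^\beta,\qquad R_\mu\varphi^\beta\le C(1+\mu)^{-\frac{1+\beta}2}\varphi,\qquad0\le\beta\le1.
\end{equation}

\section{Constant Neumann data}

In this section $u$ is a bounded solution of \eqref{eq}. We first study its boundary behavior by means of an integral equation, and then we move planes. Condition \eqref{N} enters only at the very end, so the intermediate results will also be available in Section 4.

\subsection{Integral equation}

After modifying $f$ outside $[0,\|u\|_\infty]$, we may assume that it is Lipschitz on $\R$. Set $L=1+\operatorname{Lip}f$, $M=2L$ and $g(r)=f(r)+Lr$, so that $1\le g'\le M$ almost everywhere. By \eqref{stieltjes} the equation becomes
\begin{equation}\label{int}
u=Kg(u),\qquad K=(\Psi(A)+L)^{-1}=\int R_\mu\,\rho(d\mu).
\end{equation}
The integral converges uniformly by \eqref{res}. Thus $u\in C(\overline\Omega)$ and $u=0$ on $\partial\Omega$.

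We introduce the vector fields
$$
T_j=\partial_j-N_j\,\partial_N,\qquad1\le j\le n,
$$
which are tangent to the level sets of $d$ in the collar. We call a function $v\in C^1(\Omega)$ \emph{tangentially regular} if
$$
\theta[v]=d^{-1}(T_1v,\dots,T_nv)
$$
extends continuously to $\overline\Omega$. Let $\gamma$ be a $C^1$ path in $\partial\Omega$ from $x$ to $y$. For small $t$ the path $\gamma+tN(\gamma)$ lies in $\{d=t\}$. Integrating $\nabla v$ along it, we find for every tangentially regular $v$ that
\begin{equation}\label{path}
\lim_{t\to0^+}\frac{v\big(y+tN(y)\big)-v\big(x+tN(x)\big)}{t}=\int_\gamma\theta[v]\cdot dx.
\end{equation}
The aim of this subsection is the following result.

\begin{prop}\label{reg}
The functions $u$ and $R_\mu u$, $\mu\geq0$, are tangentially regular, and
$$
\|\theta[R_\mu u]\|_\infty\le C(1+\mu)^{-1}.
$$
\end{prop}

The proof needs two lemmas. Consider the family $\mathcal X=\{T_1,\dots,T_n,\,d\partial_1,\dots,d\partial_n\}$ and the space $\E$ of locally Lipschitz functions on $\Omega$ for which
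$$
\|h\|_\E=\|h\|_\infty+\sum_{X\in\mathcal X}\|Xh\|_\infty<\infty.
$$
If $h\in\E$, then $g(h)\in\E$ and $|Xg(h)|\le M|Xh|$ almost everywhere.

\begin{lem}\label{comm}
Let $h\in\E$, $X\in\mathcal X$ and $\mu\geq0$. Then
$$
XR_\mu h=R_\mu(Xh+e),\qquad\|e\|_\infty\le C\|h\|_\E.
$$
If $X$ is one of the fields $T_j$, then $\|e\|_\infty\le C(1+\mu)^{-1/2}\|h\|_\E$.
\end{lem}

\begin{proof}
Put $v=R_\mu h$ and fix $p>n$. We have $v\in W^{2,p}(\Omega)\cap W^{3,p}_{\rm loc}(\Omega)$. The field $X=\sum X^k\partial_k$ has $C^2$ coefficients and is tangent to $\partial\Omega$, so $Xv\in W_0^{1,p}(\Omega)$. Moreover
$$
(-\Delta+\mu)Xv=Xh+e,\qquad e=-2\sum_{i,k}\partial_iX^k\,\partial_{ik}v-\sum_k\Delta X^k\,\partial_kv\in L^p(\Omega).
$$
Therefore $Xv=R_\mu(Xh+e)\in W^{2,p}(\Omega)$, and the quantity
$$
S=\|\nabla v\|_\infty+\sum_{X\in\mathcal X}\|\nabla(Xv)\|_\infty
$$
is finite.

We now estimate $D^2v$. Outside the collar, the fields $d\partial_j$ give $|D^2v|\le CS$. In the collar the fields $T_j$ span $N^\perp$, and so $|D^2v(\tau,\cdot)|\le CS$ for every unit vector $\tau\perp N$. Taking the trace and using \eqref{res}, we bound the remaining entry by
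$$
|D^2v(N,N)|\le|\Delta v|+CS\le C(\|h\|_\infty+S).
$$
The coefficient of this entry in $e$ is $-2N\cdot\partial_NX$. For $X=T_j$ it vanishes in the collar, because $\partial_NN=0$. Consequently
\begin{equation}\label{e}
\|e\|_\infty\le C(\|h\|_\infty+S)\quad\text{for all }X\in\mathcal X,\qquad\|e\|_\infty\le CS\quad\text{for }X=T_j.
\end{equation}
From \eqref{res} and \eqref{e} we get $S\le C(1+\mu)^{-1/2}(\|h\|_\E+S)$. For $\mu$ larger than a constant depending only on $\Omega$, the last term can be absorbed, and
$$
S\le C(1+\mu)^{-\frac12}\|h\|_\E.
$$
For the remaining values of $\mu$ the same bound follows from the global $W^{2,p}$ estimate, applied first to $v$ and then to $Xv$. Inserting it in \eqref{e} finishes the proof.
\end{proof}

We split $K=K'+K''$ by integrating in \eqref{int} over $[0,m]$ and over $(m,\infty)$. By \eqref{res} and Lemma \ref{comm}, the norm of $R_\mu$ is at most $C(1+\mu)^{-1}$ both on $L^\infty$ and on $\E$. In view of \eqref{stieltjes} and \eqref{weight}, we can fix $m$ so large that $\rho([0,m])>0$ and
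\begin{equation}\label{small}
M\|K''h\|_\infty\le\tfrac12\|h\|_\infty,\qquad M\|K''h\|_\E\le\tfrac12\|h\|_\E,\qquad MK''\varphi^\beta\le\tfrac12\varphi^\beta
\end{equation}
for all $h$ and all $0\le\beta\le1$. The operator $K'$ maps bounded functions to functions of $C^1(\overline\Omega)$ which vanish on $\partial\Omega$.

\begin{lem}\label{absorb}
Let $0\le\beta\le1$, and let $z\geq0$ be a bounded function such that $z\le MKz+C\varphi^\beta$. Then $z\le C'\varphi^\beta$ for some constant $C'$.
\end{lem}

\begin{proof}
Since $K'z$ is bounded by a multiple of $\varphi$, we have $z\le MK''z+C_1\varphi^\beta$. Iterating $k$ times and using \eqref{small} gives $z\le2^{-k}\|z\|_\infty+2C_1\varphi^\beta$. It remains to let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
Define $u_0=0$ and $u_{k+1}=K'g(u)+K''g(u_k)$. By \eqref{small} this iteration is a contraction of $L^\infty$, and its fixed point is $u$. Also $\|u_{k+1}\|_\E\le C+\frac12\|u_k\|_\E$. The sequence is thus bounded in $\E$ and converges uniformly to $u$, whence $u\in\E$.

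By Lemma \ref{comm} we have $d\,|\nabla R_\mu g(u)|\le C(1+\mu)^{-1}$. So we may differentiate \eqref{int} under the integral sign, and $u\in C^1(\Omega)$. For $X\in\mathcal X$ we obtain
\begin{equation}\label{Xu}
|Xu|\le MK|Xu|+\int R_\mu|e_\mu|\,\rho(d\mu),
\end{equation}
where $e_\mu$ is the error term of Lemma \ref{comm} for $h=g(u)$. Take $X=T_j$. The second inequality of \eqref{weight}, with $\beta=0$, yields
$$
R_\mu|e_\mu|\le C(1+\mu)^{-\frac12}R_\mu1\le C(1+\mu)^{-1}\varphi.
$$
Hence $|T_ju|\le MK|T_ju|+C\varphi$, and Lemma \ref{absorb} shows that $|T_ju|\le C\varphi$.

Now let $h$ be either $u$ or $g(u)$, so that $|T_jh|\le C\varphi$. Using Lemma \ref{comm} and \eqref{weight} once more,
$$
|T_jR_\mu h|\le CR_\mu\varphi+C(1+\mu)^{-\frac12}R_\mu1\le C(1+\mu)^{-1}d.
$$
The function $T_jR_\mu h$ belongs to $C^1(\overline\Omega)$ and vanishes on $\partial\Omega$, so its quotient by $d$ is continuous on $\overline\Omega$. For $h=u$ this is the assertion about $R_\mu u$. For $h=g(u)$ it shows that the integral $\theta[u]=\int\theta[R_\mu g(u)]\,\rho(d\mu)$ converges uniformly on $\overline\Omega$. Therefore $u$ is tangentially regular.
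\end{proof}

\subsection{Moving plane method}

Fix a direction, and choose coordinates in which it is the first basis vector. Let $\lambda_0=\sup_\Omega x_1$, and for $\lambda<\lambda_0$ set
$$
\Sigma_\lambda=\Omega\cap\{x_1>\lambda\},\qquad x^\lambda=(2\lambda-x_1,x_2,\dots,x_n).
$$
We recall the standard description of the critical position \cite{Fr,S}. There is a largest interval $(\lambda_*,\lambda_0)$ such that, for every $\lambda$ in it, the reflection of $\overline\Omega\cap\{x_1>\lambda\}$ lies in $\Omega$ and $N_1<0$ on $\partial\Omega\cap\{x_1=\lambda\}$. The reflection of $\Sigma_{\lambda_*}$ still lies in $\Omega$, and there is a point $p\in\partial\Omega$ satisfying one of the following conditions:
\begin{enumerate}
\item[(i)] $p_1>\lambda_*$ and $p^{\lambda_*}\in\partial\Omega$;
\item[(ii)] $p_1=\lambda_*$ and $N_1(p)=0$.
\end{enumerate}
For $\lambda_*\le\lambda<\lambda_0$ and $x\in\Sigma_\lambda$ we write
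$$
J_\lambda h(x)=h(x^\lambda)-h(x),\qquad w_\lambda=J_\lambda u.
$$

\begin{prop}\label{dichotomy}
Either $\Omega$ is a ball and $u$ is radial and strictly decreasing, or there is a direction for which $w_{\lambda_*}>0$ in $\Sigma_{\lambda_*}$.
\end{prop}

The proof is based on a comparison with the operators of the cap.

\begin{prop}\label{comparison}
Let $\lambda_*\le\lambda<\lambda_0$, $\Sigma=\Sigma_\lambda$ and $K^\Sigma=(\Psi(A_\Sigma)+L)^{-1}$. Then, in $\Sigma$,
\begin{equation}\label{comp}
J_\lambda R_\mu u\geq R_\mu^\Sigma w_\lambda\quad\text{for all }\mu\geq0,\qquad\text{and}\qquad w_\lambda\geq K^\Sigma J_\lambda g(u).
\end{equation}
\end{prop}

\begin{proof}
The function $z=J_\lambda R_\mu u$ solves $(-\Delta+\mu)z=w_\lambda$ in $\Sigma$. It vanishes on the plane, and at a point $x\in\partial\Sigma\cap\partial\Omega$ it equals $R_\mu u(x^\lambda)\geq0$. The weak maximum principle gives the first inequality.

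For the second one we truncate \eqref{cbf}, setting
\begin{equation}\label{trunc}
\Psi_k(\xi)=a+\frac{bk\xi}{\xi+k}+\int_{(0,k]}\frac{\xi}{\xi+\mu}\,\sigma(d\mu)=a_k-\int\frac{\pi_k(d\mu)}{\xi+\mu}.
\end{equation}
Here $a_k$ is a constant, $\pi_k$ is a finite positive measure, and $0\le\Psi_k\nearrow\Psi$. The first inequality implies
$$
J_\lambda\big(\Psi_k(A)+L\big)u\le\big(\Psi_k(A_\Sigma)+L\big)w_\lambda.
$$
We apply to both sides the operator $K^\Sigma=\int R_\mu^\Sigma\,\rho(d\mu)$, which preserves positivity. As $u$ is in the domain of $\Psi(A)$, the left side then tends to $K^\Sigma J_\lambda g(u)$ in $L^2(\Sigma)$. The right side tends to $w_\lambda$ by the spectral theorem, because $(\Psi_k+L)/(\Psi+L)$ increases to $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dichotomy}]
We have $J_\lambda g(u)=c(x)w_\lambda$ with $1\le c\le M$. We draw two consequences from \eqref{comp}.

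First, let $E=\{x\in\Sigma_\lambda:\,w_\lambda(x)<0\}$. By \eqref{mono} the negative part of $w_\lambda$ satisfies
$$
w_\lambda^-\le MKw_\lambda^-\le M\|w_\lambda^-\|_\infty\,K\chi_E.
$$
Since $\|R_\mu\chi_E\|_\infty\le C\min\{(1+\mu)^{-1},|E|^{1/n}\}$, dominated convergence provides $\eta>0$, independent of $\lambda$, such that
\begin{equation}\label{eta}
|E|\le\eta\quad\Longrightarrow\quad w_\lambda\geq0\ \text{ in }\Sigma_\lambda.
\end{equation}
Second, if $w_\lambda\geq0$, then
\begin{equation}\label{strong}
w_\lambda\geq K^{\Sigma_\lambda}w_\lambda\geq\rho([0,m])\,R_m^{\Sigma_\lambda}w_\lambda.
\end{equation}
In that case $w_\lambda$ is either positive or identically zero on each component of $\Sigma_\lambda$. When $\lambda>\lambda_*$ it must be positive. Indeed, each component has a boundary point $x\in\partial\Omega$ with $x_1>\lambda$, and there $w_\lambda(x)=u(x^\lambda)>0$.

By \eqref{eta} we have $w_\lambda\geq0$ for $\lambda$ close to $\lambda_0$. Let $[\bar\lambda,\lambda_0)\subset[\lambda_*,\lambda_0)$ be the largest interval on which this holds, and suppose that $\bar\lambda>\lambda_*$. Then $w_{\bar\lambda}>0$ in $\Sigma_{\bar\lambda}$. Choose a compact set $Q\subset\Sigma_{\bar\lambda}$ with $|\Sigma_{\bar\lambda}\setminus Q|<\eta/2$. For $\lambda$ slightly below $\bar\lambda$ we still have $w_\lambda>0$ on $Q$ and $|\Sigma_\lambda\setminus Q|<\eta$. So $w_\lambda\geq0$ by \eqref{eta}, a contradiction. Hence $\bar\lambda=\lambda_*$.

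Assume now that $w_{\lambda_*}$ vanishes on a component $\omega$ of $\Sigma_{\lambda_*}$. Since $u>0$ in $\Omega$, every point of $\partial\omega$ off the plane is reflected to a point of $\partial\Omega$. The union of $\omega$, its reflection and $\partial\omega\cap\Omega$ is then open and closed in $\Omega$, so it equals $\Omega$. Thus $\Omega$ and $u$ are symmetric about the critical plane.

If this happens in every direction, all the critical planes contain the barycenter of $\Omega$, and both $\Omega$ and $u$ are invariant under the rotations about it. An annulus is excluded, because $N_1<0$ on $\partial\Omega\cap\{x_1>\lambda_*\}$. So $\Omega$ is a ball, and the inequalities $w_\lambda>0$ for $\lambda>\lambda_*$ show that $u$ is strictly decreasing along the radii.
\end{proof}

It remains to examine the point $p$ in the second alternative.

\begin{prop}\label{hopf}
Let $\lambda=\lambda_*$, and assume that $w=w_\lambda$ is positive in $\Sigma=\Sigma_\lambda$. Let $v\in C^1(\Omega)$ be tangentially regular, with $J_\lambda v\geq\kappa R_\mu^\Sigma w$ for some $\kappa>0$ and $\mu\geq0$. In case {\rm(i)} we have
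$$
\liminf_{t\to0^+}\frac{v\big(p^\lambda+tN(p^\lambda)\big)-v\big(p+tN(p)\big)}{t}>0,
$$
and in case {\rm(ii)} the first component of $\theta[v](p)$ is negative.
\end{prop}

\begin{proof}
Let $B\subset\Omega$ be a ball of small radius $r$ which touches $\partial\Omega$ at $p$.

In case (i) we have $B\subset\Sigma$, so $J_\lambda v\geq\kappa R^B_\mu w\geq c\operatorname{dist}(\cdot,\partial B)$ in $B$, by \eqref{mono} and Hopf's lemma. The reflection of $B$ lies in $\Omega$ and touches $\partial\Omega$ at $p^\lambda$. Hence $N(p^\lambda)$ is the reflection of $N(p)$, and the claim follows.

In case (ii) the center of $B$ lies on the plane, and we take it as the origin. The half ball $B^+=B\cap\{x_1>0\}$ is contained in $\Sigma$. The function $z=R_\mu^{B^+}w$ is positive in $B^+$, and its odd extension belongs to $C^1(\overline B)$. By Hopf's lemma on the flat side, $z\geq cx_1$ on $B^+\cap\{|x|=r/2\}$. Following Serrin \cite{S}, consider
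$$
\zeta(x)=x_1\big(e^{-\alpha|x|^2}-e^{-\alpha r^2}\big).
$$
For $\alpha$ large we have, in the half annulus $B^+\cap\{|x|>r/2\}$,
$$
(\Delta-\mu)\zeta\geq x_1e^{-\alpha|x|^2}\big(4\alpha^2|x|^2-2(n+2)\alpha-\mu\big)\geq0.
$$
The maximum principle gives $J_\lambda v\geq\kappa z\geq c'\zeta$ in this set. Both $J_\lambda v$ and $\zeta$ vanish on the plane, which contains the points $p+tN(p)$. Therefore, for small $t$,
$$
-2\partial_1v\big(p+tN(p)\big)\geq c'\big(e^{-\alpha(r-t)^2}-e^{-\alpha r^2}\big)\geq c''t.
$$
At these points $N_1=0$, so that $T_1=\partial_1$, and $d=t$. The claim follows by letting $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have to exclude the second alternative of Proposition \ref{dichotomy}. If it holds, then by \eqref{strong} and Proposition \ref{reg} we may apply Proposition \ref{hopf} to $v=u$. In case (i) this contradicts \eqref{N} directly. In case (ii) the first basis vector is tangent to $\partial\Omega$ at $p$, so $\theta[u](p)$ has a nonzero tangential component. But \eqref{N} and \eqref{path} show that the continuous field $\theta[u]$ has zero integral along every $C^1$ path in $\partial\Omega$, which is a contradiction.
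\end{proof}

\section{Case of critical domains}

We now take $\Psi(\xi)=\xi^s$ with $0<s<1$, and $u$ is again a bounded solution of \eqref{eq}. The role of the squared normal derivative will be played by
$$
\Lambda(x)=\int_0^\infty\mu^s\,q_\mu(x)^2\,d\mu,\qquad q_\mu=\partial_NR_\mu u\quad\text{on }\partial\Omega.
$$

Let us first check that $\Lambda$ is finite and of class $C^1$. Fix $\beta$ with $s<\beta<\min\{1,2s\}$. The resolvent identity gives $K1\le A^{-s}1$, and \eqref{res} gives $R_\mu1\le C(1+\mu)^{\frac\beta2-1}\varphi^\beta$. Hence
$$
K1\le c_s\int_0^\infty\mu^{-s}R_\mu1\,d\mu\le C\varphi^\beta.
$$
We use this bound in \eqref{int}, and also in \eqref{Xu} with $X=d\partial_j$. Together with Lemma \ref{absorb}, it yields
$$
u\le Cd^\beta,\qquad|\nabla u|\le Cd^{\beta-1}.
$$
In particular $\nabla u\in L^1(\Omega)$. By \eqref{path}, the function $q_\mu$ is of class $C^1$ on $\partial\Omega$, and its tangential gradient is $\theta[R_\mu u]$. Hopf's lemma, \eqref{weight} and Proposition \ref{reg} give
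$$
0<q_\mu\le C(1+\mu)^{-\frac{1+\beta}2},\qquad|\nabla_{\partial\Omega}\,q_\mu|\le C(1+\mu)^{-1}.
$$
Since $\beta>s>2s-1$, it follows that $\Lambda\in C^1(\partial\Omega)$ and
\begin{equation}\label{gradL}
\nabla_{\partial\Omega}\Lambda=2\int_0^\infty\mu^s\,q_\mu\,\theta[R_\mu u]\,d\mu.
\end{equation}

\begin{prop}\label{hadamard}
For every $V\in C_c^\infty(\R^n;\R^n)$,
$$
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\mathcal J(\Omega_\varepsilon,u_\varepsilon)=\frac{c_s}2\int_{\partial\Omega}\Lambda\,V\cdot N.
$$
\end{prop}

\begin{proof}
Expanding in eigenfunctions, we see that
$$
\|A_{\Omega_\varepsilon}^{s/2}u_\varepsilon\|_{L^2}^2=c_s\int_0^\infty\mu^{s-2}I_\mu(\varepsilon)\,d\mu,\qquad
I_\mu(\varepsilon)=\min_{v\in H_0^1(\Omega_\varepsilon)}\int_{\Omega_\varepsilon}\big(|\nabla v|^2+\mu(v-u_\varepsilon)^2\big).
$$
Once pulled back to $\Omega$, the last functional is coercive and quadratic, with coefficients that depend smoothly on $\varepsilon$. So $I_\mu$ is differentiable, and $|I_\mu(\varepsilon)-I_\mu(0)|\le C|\varepsilon|I_\mu(0)$. This allows us to differentiate under the integral sign. At $\varepsilon=0$ the minimizer is $v=\mu R_\mu u$, and
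$$
I_\mu'(0)=\int_\Omega\big(|\nabla v|^2\operatorname{div}V-2\nabla v\cdot DV\,\nabla v\big)+\mu\int_\Omega(v-u)^2\operatorname{div}V.
$$
By Rellich's identity the first term equals $\int_{\partial\Omega}|\nabla v|^2V\cdot N+2\int_\Omega(V\cdot\nabla v)\Delta v$. The second equals $-2\mu\int_\Omega(v-u)V\cdot\nabla(v-u)$. As $\Delta v=\mu(v-u)$, we obtain
$$
I_\mu'(0)=\mu^2\int_{\partial\Omega}q_\mu^2\,V\cdot N-2\mu\int_\Omega(u-\mu R_\mu u)\,V\cdot\nabla u.
$$
With $\Psi_k$ as in \eqref{trunc}, integration in $\mu$ gives
\begin{equation}\label{der}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\|A_{\Omega_\varepsilon}^{s/2}u_\varepsilon\|_{L^2}^2=c_s\int_{\partial\Omega}\Lambda\,V\cdot N-2\lim_{k\to\infty}\int_\Omega\big(\Psi_k(A)u\big)\,V\cdot\nabla u.
\end{equation}

The functions $\Psi_k(A)u$ converge to $f(u)$ in $L^2$. We claim that they are uniformly bounded. Indeed, $\Psi_k(A)u=G_k(A)f(u)$, where
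$$
G_k(\xi)=\frac{\Psi_k(\xi)}{\xi^s}=c_s\int_0^{k/\xi}\frac{\tau^{s-1}}{1+\tau}\,d\tau,\qquad-G_k'(\xi)=\frac{c_sk^s}{\xi^s(\xi+k)}.
$$
Thus $G_k$ is completely monotone and $G_k(0^+)=1$. By Bernstein's theorem $G_k(A)$ is an average of the operators $e^{-tA}$, so it is a contraction of $L^\infty$, which proves the claim. Since $\nabla u\in L^1(\Omega)$, the limit in \eqref{der} equals
$$
\int_\Omega f(u)\,V\cdot\nabla u=-\int_\Omega F(u)\operatorname{div}V=-\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\int_{\Omega_\varepsilon}F(u_\varepsilon).
$$
The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{hadamard}, the hypothesis means that $\Lambda$ is constant on $\partial\Omega$. Suppose that the second alternative of Proposition \ref{dichotomy} holds. By \eqref{comp} and Proposition \ref{reg}, we may apply Proposition \ref{hopf} to $v=R_\mu u$ for every $\mu$. In case (i) we get $q_\mu(p^{\lambda_*})>q_\mu(p)>0$ for all $\mu$, and hence $\Lambda(p^{\lambda_*})>\Lambda(p)$. In case (ii), formula \eqref{gradL} shows that $\Lambda$ has a negative derivative at $p$ along the first basis vector, which is tangent to $\partial\Omega$. Both conclusions contradict the constancy of $\Lambda$. Therefore $\Omega$ is a ball, and $u$ is radial and strictly decreasing.
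\end{proof}

\end{document}
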